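\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\title[Local systems on singular varieties and integrality]{Local systems on singular varieties and integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Y$ be a complete intersection of dimension at least $2$, with arbitrary singularities, in a smooth projective variety of characteristic $p$. We show that every complex local system on $Y$ is unitary and integral away from $p$. No rigidity assumption is needed. Supersingular loci of Shimura varieties show that the monodromy can be infinite, so $p$ must be inverted. We obtain the same conclusion for cohomologically rigid representations of the fundamental group of the dual complex of a semistable degeneration in equal characteristic, when the components have vanishing first Betti number. Integrality comes from counting $\ell$-adic companions, and unitarity from the Hodge index theorem.
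\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $Y$ be a connected $k$-scheme of finite type. By a {\it complex local system} on $Y$ we mean a locally constant sheaf of finite dimensional complex vector spaces on the \'etale site of $Y$. If $Y$ is normal, its monodromy group is finite. In general the group can be infinite, because branches of $Y$ can be glued along loops (see \cite[X, \S6]{SGA3}, \cite{BS15}, \cite{LYZ21}). In fact, every finitely presented group is the fundamental group of the dual complex of a projective normal crossings surface, by the construction of \cite{KK14}.

We say that a subgroup of $GL(r,\C)$ is {\it integral away from $p$} if it is conjugate to a subgroup of $GL(r,\sO_L[1/p])$ for a number field $L\subset \C$. It is {\it totally unitary} if all its conjugates under ${\rm Aut}(\C)$ are relatively compact. We use the same words for representations and local systems. A group with both properties is discrete in $\prod_{v|p}GL(r,L_v)$, and the eigenvalues of its elements are Weil numbers of weight $0$.

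\begin{thm}\label{thm:ci}
Let $X\subset \P^N_k$ be a smooth connected projective variety of dimension $n$. Let $Y$ be the intersection of $X$ with $c$ hypersurfaces, and assume $\dim Y=n-c\ge 2$. Then every complex local system on $Y$ is integral away from $p$ and totally unitary.
\end{thm}

This is a Lefschetz theorem. It implies that for every $\ell\ne p$ and every isomorphism $\C\cong\bar\Q_\ell$, the local system extends to a lisse $\ell$-adic sheaf on $X$. For $\ell=p$ this is false. The supersingular locus of certain unitary Shimura varieties is such a $Y$, and it is uniformized by an infinite $p$-arithmetic group (Remark~\ref{rmk:ex}). Groups of this kind have been known to govern supersingular loci since Ihara \cite{Iha75} and Rapoport--Zink \cite{RZ96}. There, unitarity and integrality come from polarized abelian varieties and their $p$-isogenies. Theorem~\ref{thm:ci} shows that ampleness alone forces both properties.

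Our second result is a non-archimedean analogue of Simpson's integrality conjecture \cite{Sim92}, in the cohomologically rigid case.

\begin{thm}\label{thm:deg}
Let $f:\sX\to B$ be a projective morphism from a smooth $k$-variety onto a smooth curve, with connected fibers of dimension $\ge 2$. Assume that the fiber $Y=f^{-1}(b)$ is a reduced strict normal crossings divisor whose components have vanishing first Betti number. Let $\Gamma$ be the fundamental group of its dual complex. Then every irreducible complex representation $\rho$ of $\Gamma$ with finite determinant and with $H^1(\Gamma,{\rm End}^0(\rho))=0$ is integral away from $p$ and totally unitary.
\end{thm}

By \cite{Ber99}, $\Gamma$ is the topological fundamental group of the Berkovich space of the generic fiber over the local field at $b$. The hypothesis on the components holds for instance when they are rational.

The closest earlier work is the theorem of Esnault and Groechenig \cite{EG18} that cohomologically rigid local systems on smooth complex varieties are integral, together with its extensions \cite{KP22}, \cite{dJE24}. The idea of proving integrality by counting companions is theirs. In characteristic $0$, local systems which are trivial on the normalization of a subvariety were studied in connection with a question of Nori \cite{Nor83}, and Hodge theory gives finite monodromy \cite{LR96}. Our proof of unitarity is an instance of Garland's method \cite{Gar73}, in the nonlinear form of \cite{Wan98}, \cite{IN05}. The Hodge index theorem was used to constrain dual complexes by Cartwright \cite{Car15}.

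These results are more modest than the main questions left open by \cite{EG18}. We prove nothing about geometric origin. We also do not obtain Theorem~\ref{thm:deg} in mixed characteristic (see Remark~\ref{rmk:mixed}).

\medskip

Here is the plan of the proof of Theorem~\ref{thm:ci}. One may assume $k=\bar\F_p$. The local system is a representation of a finitely presented group $\Gamma$ of combinatorial nature. By Grothendieck's Lefschetz theorem, the profinite completion $\hat\Gamma$ is a quotient of $\pi_1(X)$, and Frobenius acts trivially on this quotient. Weights then show that all representations of $\Gamma$ are cohomologically rigid. So there are finitely many in each rank, and for large $\ell$ they all define lisse sheaves on $X$. Their $\ell'$-companions again come from $\Gamma$, and by counting they exhaust the $\ell'$-adic representations of that rank.

For unitarity, we pull back to a normal crossings divisor in a threefold and choose a harmonic metric on its dual complex. The Hodge index theorem on the components and the nonpositive curvature of the space of metrics give opposite inequalities, which force the metric to be flat.

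\section{Discrete fundamental groups and companions}\label{sec:prel}

We write $\pi_1$ for the \'etale fundamental group and omit base points. A lower index $0$ denotes a model over a finite field $\F_q$.

Let $Y$ be connected and of finite type over a field, and let $\nu:Y'\to Y$ be finite and surjective with $Y'$ normal. Write $Y'_i$ for the connected components of $Y'$. The sets
$$\pi_0(Y'),\quad \pi_0(Y'\times_YY'),\quad \pi_0(Y'\times_YY'\times_YY'),\quad\ldots$$
form a connected simplicial set which is finite in each degree. Its fundamental group $\Gamma(\nu)$ is finitely presented and depends only on the three sets displayed and the maps between them. If $Y$ is a strict normal crossings variety and $\nu$ is the normalization, $\Gamma(\nu)$ is the fundamental group of the dual complex $\Delta(Y)$.

A $\Gamma(\nu)$-set is the same as a descent datum on a sheaf which is constant on each $Y'_i$. Such a datum is effective (\cite[VIII, 9.4]{SGA4}). The descended sheaf is locally constant. Indeed, on a small \'etale neighborhood of a geometric point $y$, the points of $Y'$ above $y$ lie on distinct connected components, and one can remove the images of those components of $Y'$ and of $Y'\times_YY'$ which miss the fiber at $y$. Thus:
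\begin{itemize}
\item[(D1)] Complex representations of $\Gamma(\nu)$ are the same as complex local systems on $Y$ which are constant on the $Y'_i$. Every complex local system arises for some $\nu$, since its monodromy on a connected normal scheme is finite.
\item[(D2)] There is a surjection $\pi_1(Y)\to\hat\Gamma(\nu)$. Its kernel is the closed normal subgroup generated by the images of the $\pi_1(Y'_i)$.
\end{itemize}

Let $\Gamma$ be a finitely generated group. A representation over $\bar\Q_\ell$ is {\it bounded} if it is conjugate to one with values in $GL(r,\sO)$, where $\sO$ is the ring of integers of a finite extension of $\Q_\ell$. It then extends continuously to $\hat\Gamma$. So does every $1$-cocycle with values in it, so that $\Gamma$ and $\hat\Gamma$ have the same $H^1$ with these coefficients.

\begin{lemma}\label{lem:bdd}
Let $\Gamma$ be a finitely generated group.
\begin{itemize}
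\item[1)] Let $\rho$ be a complex representation of $\Gamma$. For almost all $\ell$, it becomes bounded under some isomorphism $\C\cong\bar\Q_\ell$.
\item[2)] Let $\sS$ be a finite ${\rm Aut}(\C)$-stable set of isomorphism classes of irreducible complex representations, and let $\sS_\ell$ be the corresponding set over $\bar\Q_\ell$. For almost all $\ell$, every member of $\sS_\ell$ is bounded. If this holds for all $\ell\ne p$, every member of $\sS$ is integral away from $p$.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix entries of $\rho$ lie in a finitely generated ring $A$. For some $m$, the ring $A[1/m]$ is finite over a polynomial ring $\Z[1/m][t_1,\ldots,t_e]$. For $\ell\nmid m$, send the $t_i$ to algebraically independent elements of $\Z_\ell$. This proves 1).

In 2), the traces have finite ${\rm Aut}(\C)$-orbits, so they are algebraic. Each member of $\sS$ therefore has values in some $GL(r,\sO_L[1/m])$, up to conjugation. If it is bounded at all places not dividing $p$, the orbit of the standard basis spans a finitely generated $\sO_L[1/p]$-module. This module is projective, and becomes free over the Hilbert class field of $L$.
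\end{proof}

We recall the results we use on companions. Let $Z_0$ be smooth and geometrically connected over $\F_q$. Let $\ell,\ell'\ne p$ and let $\sigma:\bar\Q_\ell\to\bar\Q_{\ell'}$ be a field isomorphism. Let $\sF$ be an irreducible lisse $\bar\Q_\ell$-sheaf on $Z_0$ with finite determinant. Then $\sF$ is pure of weight $0$ (\cite[VII.7]{Laf02}, \cite{Del12}). Moreover there is a lisse $\bar\Q_{\ell'}$-sheaf $\sF^\sigma$ on $Z_0$ whose Frobenius polynomials at closed points are the images under $\sigma$ of those of $\sF$ (\cite[Thm.~1.1]{Dri12}, \cite{Del12}). It is pure of weight $0$ as well, and its determinant has the same order.

\begin{lemma}\label{lem:comp}
Let $\sF,\sG$ be two such sheaves, and let $T_0\to Z_0$ be a morphism from a normal variety. Then
$$\dim H^0(T,\sG^\vee\otimes\sF)=\dim H^0(T,(\sG^\sigma)^\vee\otimes\sF^\sigma).$$
In particular, if $\sF$ is constant on $T$, so is $\sF^\sigma$. If $T_0$ is smooth and projective, then also
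$$\dim H^1(T,\sE nd^0(\sF))=\dim H^1(T,\sE nd^0(\sF^\sigma)).$$
\end{lemma}
\begin{proof}
In each equality, the two sheaves have the same $L$-function up to $\sigma$. For the first one we may shrink $T_0$, so assume it is smooth of dimension $e$. By \cite[3.3.1]{Del80}, the factors of weight $2e$ in the $L$-function of the dual sheaf are exactly those coming from $H^{2e}_c$. This space is dual to $H^0$ up to a twist. The statement on constancy is the case $\sG=\bar\Q_\ell$. In the projective case $H^i$ is pure of weight $i$, so its dimension is determined by the $L$-function.
\end{proof}

\section{Harmonic metrics on dual complexes}\label{sec:harm}

Let $Z$ be a smooth threefold over an algebraically closed field. Let $E=\sum m_iE_i$, with $m_i>0$, be a divisor whose support is projective, connected and has strict normal crossings. A {\it double curve} is a component $C$ of some $E_i\cap E_j$ with $i\ne j$. In a sum over the double curves $C\subset E_i$, the letter $j$ denotes the other index.

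Let $\sV$ be a complex local system on $E$ which is constant on each $E_i$, with a flat hermitian metric on $\det\sV$. Let $P_i$ be the space of hermitian metrics on $V_i=H^0(E_i,\sV)$ which induce this metric on the determinant. It is a symmetric space of nonpositive curvature. Its tangent space at $h$ consists of the $h$-selfadjoint endomorphisms of trace $0$, with scalar product ${\rm tr}(vw)$.

A {\it metric} on $\sV$ is a family $h=(h_i)\in\prod P_i$. A double curve $C\subset E_i\cap E_j$ identifies $V_i$ with $V_j$, and we define the tangent vector $v_{i,C}$ at $h_i$ by
$$h_j=h_i(\exp(v_{i,C})\,\cdot\,,\,\cdot\,).$$
Then $v_{j,C}=-v_{i,C}$, and the common norm $|v_C|$ is the distance from $h_i$ to $h_j$. For a nef class $A$ on $E$, the {\it $A$-energy} of $h$ is
$$\sum_C m_im_j(A\cdot C)|v_C|^2.$$
We call $h$ {\it $A$-harmonic at $i$} if the gradient of the energy with respect to $h_i$ vanishes, that is if
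\begin{equation}\label{eq:harm}
\sum_{C\subset E_i}m_j(A\cdot C)\,v_{i,C}=0.
\end{equation}

\begin{lemma}\label{lem:exist}
Let $G$ be a connected subgraph of the $1$-skeleton of $\Delta(E)$ whose edges are exactly the double curves with $A\cdot C>0$. If the monodromy of $\sV$ along $G$ is irreducible, then the $A$-energy has a minimum on $\prod_{i\in G}P_i$.
\end{lemma}
\begin{proof}
Use a spanning tree of $G$ to identify all the $P_i$ with one space $P$. Along a sequence of bounded energy, the $h_i$ stay at bounded distance from one another. They are also moved a bounded distance by each generator of the monodromy group. If the sequence were unbounded, a limit point in the visual boundary of $P$ would be fixed by this group. The stabilizer of such a point preserves a nontrivial flag (\cite[II.10]{BH99}), which contradicts irreducibility. So the energy is a proper function.
\end{proof}

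\begin{proposition}\label{prop:bochner}
Assume $E\cdot C\ge0$ for all double curves $C$. Let $h$ be a metric which, for each $i$, is $A_i$-harmonic at $i$ for some nef class $A_i$ that is not numerically trivial on $E_i$. Then
\begin{itemize}
\item[1)] $v_{i,C}=0$ whenever $E\cdot C>0$;
\item[2)] the $v_{i,C}$ form a $1$-cocycle on $\Delta(E)$ with values in $\sE nd^0(\sV)$.
\end{itemize}
\end{proposition}
\begin{proof}
On the surface $E_i$, consider the divisor with coefficients in the tangent space at $h_i$
$$D_i=\sum_{C\subset E_i}m_j\,C\otimes v_{i,C}.$$
By \eqref{eq:harm}, its coordinates in an orthonormal basis are orthogonal to $A_i|_{E_i}$. The Hodge index theorem gives $D_i^2\le0$.

We compute $\sum m_iD_i^2$. The self-intersection of $C$ on $E_i$ is $E_j\cdot C$. Two distinct double curves on $E_i$ meet transversally at triple points. Moreover
$$m_iE_i\cdot C+m_jE_j\cdot C=E\cdot C-\sum_{t\in C}m_l,$$
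where $t$ runs over the triple points on $C$ and $E_l$ is the third component through $t$. Hence
\begin{equation}\label{eq:bochner}
\sum_i m_iD_i^2=\sum_C m_im_j(E\cdot C)|v_C|^2+\sum_t m_im_jm_l\,\delta_t,
\end{equation}
where $\delta_t$ is defined as follows. The metrics $h_i,h_j,h_l$ on the stalk at $t$ span a geodesic triangle, with sides of lengths $a_1,a_2,a_3$. Let $v_s,w_s$ be the logarithms of the two other vertices at the vertex opposite to $a_s$. Then
$$\delta_t=2\sum_{s=1}^3\langle v_s,w_s\rangle-\sum_{s=1}^3a_s^2=\sum_{s=1}^3\big(a_s^2-|v_s-w_s|^2\big).$$
In nonpositive curvature the exponential map does not decrease distances, so $a_s\ge|v_s-w_s|$. All terms on the right of \eqref{eq:bochner} are thus nonnegative, and they must vanish. This proves 1).

It also gives $a_s=|v_s-w_s|$, so each triangle is flat (\cite[II.2.9]{BH99}). The curvature of the plane spanned by two independent vectors $v,w$ is a negative multiple of $|[v,w]|^2$. Hence $v_s$ and $w_s$ commute. If $h_j=h_i(e^v\cdot,\cdot)$ and $h_l=h_i(e^w\cdot,\cdot)$ with $v,w$ commuting, then $h_l=h_j(e^{w-v}\cdot,\cdot)$. This is the cocycle relation at $t$.
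\end{proof}

\section{Proof of Theorem~\ref{thm:ci}}\label{sec:ci}

By (D1), we may fix $\nu:Y'\to Y$ and consider the representations of $\Gamma=\Gamma(\nu)$. Spread out the data over an integral scheme of finite type over $\bar\F_p$. Over a dense open subset, the hypotheses on $X,Y,\nu$ persist and the simplicial set defining $\Gamma$ is constant in degrees $\le2$. So we may assume $k=\bar\F_p$.

The successive intersections of $X$ with the given hypersurfaces are local complete intersections of the expected dimension. By \cite[XII, Cor.~3.5]{SGA2}, $Y$ is connected and $\pi_1(Y)\to\pi_1(X)$ is an isomorphism. Choose models over a field $\F_q$ so large that all connected components of the first three fiber powers of $Y'_0$ over $Y_0$ are geometrically connected. Then $\Gamma(\nu_0)=\Gamma$, and (D2) gives homomorphisms
\begin{equation}\label{eq:arith}
\pi_1(X)\subset\pi_1(X_0)=\pi_1(Y_0)\longrightarrow\hat\Gamma
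\end{equation}
with surjective composite. So a bounded $\bar\Q_\ell$-representation $\rho$ of $\Gamma$ defines a lisse sheaf $\sF_\rho$ on $X_0$, whose arithmetic and geometric monodromy groups coincide. For $\ell\neq p$, its determinant is therefore finite (\cite[1.3.4]{Del80}).

\begin{proposition}\label{prop:rigid}
One has $H^1(\Gamma,\rho)=0$ for every finite dimensional complex representation $\rho$. Consequently all such representations are semisimple, and there are finitely many isomorphism classes in each rank.
\end{proposition}
\begin{proof}
We may assume that $\rho$ is irreducible. By Lemma~\ref{lem:bdd}, we may view it as a bounded $\bar\Q_\ell$-representation for some $\ell\ne p$. Then $\sF_\rho$ is pure of weight $0$, so $H^1(X,\sF_\rho)$ is pure of weight $1$. By \eqref{eq:arith}, $H^1(\Gamma,\rho)$ injects into $H^1(X,\sF_\rho)$, and the injection factors through $H^1(X_0,\sF_\rho)$. Its image is thus fixed by Frobenius, so it is zero.

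Applying this to ${\rm Hom}(\rho_1,\rho_2)$ gives semisimplicity. Applying it to ${\rm End}(\rho)$ shows that every conjugacy class in the variety ${\rm Hom}(\Gamma,GL(r))$ is open.
\end{proof}

\begin{proposition}\label{prop:int}
Every complex representation of $\Gamma$ is integral away from $p$.
\end{proposition}
\begin{proof}
By semisimplicity it suffices to treat the finite set $\sS$ of irreducible representations of a given rank. Choose $\ell\ne p$ such that all members of $\sS_\ell$ are bounded. Let $\ell'\ne p$ be arbitrary, and choose $\sigma:\bar\Q_\ell\cong\bar\Q_{\ell'}$.

For $\rho\in\sS_\ell$, the sheaf $\sF_\rho$ is constant on each $Y'_i$. By Lemma~\ref{lem:comp}, so is $\sF_\rho^\sigma$. By (D2), the restriction of $\sF_\rho^\sigma$ to $X$ comes from a bounded $\bar\Q_{\ell'}$-representation $\rho'$ of $\Gamma$. Lemma~\ref{lem:comp} with $T=X$ gives
$$\dim{\rm Hom}_\Gamma(\rho_1',\rho_2')=\dim{\rm Hom}_\Gamma(\rho_1,\rho_2)\qquad(\rho_1,\rho_2\in\sS_\ell).$$
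As the $\rho'$ are semisimple, $\rho\mapsto\rho'$ is an injection $\sS_\ell\to\sS_{\ell'}$. The two sets have the same finite cardinality, so every member of $\sS_{\ell'}$ is bounded. We conclude by Lemma~\ref{lem:bdd}.
\end{proof}

To apply Section~\ref{sec:harm} we need a threefold which sees most of $\pi_1(X)$.

\begin{lemma}\label{lem:threefold}
There exist a smooth connected projective threefold $Z$ over an algebraically closed extension of $k$, a morphism $Z\to X$, a surjective morphism $\psi:Z\to\P^3$ and a plane $M\subset\P^3$ with the following properties.
\begin{itemize}
\item[1)] The support of $E=\psi^*M$ has strict normal crossings and maps to $Y$.
\item[2)] The image of $\pi_1(Z)\to\pi_1(X)$ is open.
\end{itemize}
\end{lemma}
\begin{proof}
Taking powers, we may assume that the equations $s_1,\ldots,s_c$ of $Y$ have the same degree. Complete them to forms $s_1,\ldots,s_{n+1}$ of that degree without common zero on $X$. Put
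$$K=k(s_2/s_1,\ldots,s_{n-2}/s_1)\subset k(X).$$
The generic point of $X$ defines a point of $X_K$. Let $W$ be the normalization of its closure. It is a projective threefold over $K$ with function field $k(X)$. On $W$, the forms $s_2,\ldots,s_{n-2}$ are $K$-multiples of $s_1$. So $(s_1:s_{n-1}:s_n:s_{n+1})$ is a finite surjective morphism $W\to\P^3_K$, and the preimage of $M=\{s_1=0\}$ maps to $Y$.

Since $X$ is normal and $W$ has the same function field, $\pi_1(W)\to\pi_1(X)$ is surjective. Let $W^0$ be a connected component of $W_{\bar K}$, and let $z\in W$ be a point above $(0:0:0:1)$. By the homotopy exact sequence, the images of $\pi_1(W^0)$ and $\pi_1(z)$ generate an open subgroup of $\pi_1(W)$. But $z$ maps to the finite subset $\{s_1=\cdots=s_n=0\}$ of $X$, so $\pi_1(z)$ maps trivially to $\pi_1(X)$. Hence $\pi_1(W^0)$ has open image in $\pi_1(X)$.

The scheme $W^0$ is irreducible and geometrically unibranch. By \cite[Thm.~4.1]{dJ96} it has an alteration $Z$ satisfying 1). The image of $\pi_1(Z)$ in $\pi_1(W^0)$ is open, which gives 2).
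\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
It remains to show that the monodromy group $\Lambda$ of any complex local system $\sV$ on $Y$ is relatively compact. This then applies also to the conjugates of $\sV$.

We may pass to a subgroup of finite index. Indeed, the corresponding cover of $Y$ extends to $X$, and the new pair again satisfies the hypotheses. As $\Lambda$ is finitely generated, we may thus assume that it is torsion-free with connected Zariski closure. Then $\sV$ becomes constant on every connected normal variety mapping to $Y$. This property, and the connectedness of the Zariski closure, pass to summands. So we may assume that $\sV$ has these two properties and is irreducible. Its determinant is finite, hence trivial.

Take $Z,\psi,E$ as in Lemma~\ref{lem:threefold} and pull $\sV$ back to $E$. The divisor $E$ is nef. Let $G$ be the graph whose vertices are the $E_i$ with $\dim\psi(E_i)>0$, and whose edges are the double curves with $E\cdot C>0$. The other components and double curves map to finitely many points of $M$. Choose a line in $M$ avoiding these points, and let $F\subset E$ be its preimage.

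Under a surjective morphism from an irreducible projective variety to $\P^3$, the preimage of any line or plane is connected (\cite[Thm.~2.1]{FL81}). So $E$ and $F$ are connected. Applying the same fact to the connected finite \'etale covers of $Z$ shows that $\pi_1(F)\to\pi_1(Z)$ is surjective. The components and double curves met by $F$ are exactly those in $G$. Hence $G$ is connected.

Let $\Lambda_G\subset\Lambda$ be the monodromy group along $G$. The restriction $\sV|_F$ is glued from constant sheaves by the identifications attached to the edges of $G$. So in each finite quotient of $\Lambda$, the image of $\Lambda_G$ contains that of $\pi_1(F)$, up to conjugation. By Lemma~\ref{lem:threefold}, its index is bounded independently of the quotient. It follows that $\Lambda_G$ is dense, for the profinite topology, in a subgroup $\Lambda_1\subset\Lambda$ of finite index. By Lemma~\ref{lem:bdd}~1), $\Lambda_G$ and $\Lambda_1$ have the same Zariski closure in every complex representation of $\Lambda$. In particular $\Lambda_G$ acts irreducibly on the stalk of $\sV$.

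By Lemma~\ref{lem:exist}, we can choose $(h_i)_{i\in G}$ minimizing the $E$-energy. Keeping these fixed, choose the other $h_i$ so as to minimize the $H$-energy for an ample class $H$. This is possible because $\Delta(E)$ is connected. The resulting metric is $E$-harmonic at the vertices of $G$, where $E$ is not numerically trivial, and $H$-harmonic at the other vertices.

Proposition~\ref{prop:bochner} gives $v_{i,C}=0$ on all edges of $G$. So $\Lambda_G$ preserves a positive definite hermitian form. This form is an invariant vector in the representation $\sV^\vee\otimes\bar\sV^\vee$, hence it is preserved by $\Lambda_1$. Thus $\Lambda$ is relatively compact.
\end{proof}

\begin{remark}\label{rmk:ex}
The monodromy in Theorem~\ref{thm:ci} can be infinite. Take a Shimura variety of PEL type and signature $(1,m-1)$, attached to a division algebra of degree $m\ge5$ over an imaginary quadratic field. Let $p$ be an odd inert prime of good reduction, and take the level away from $p$ small. Let $X$ be a connected component of the geometric special fiber. It is smooth and projective of dimension $m-1$.

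By \cite{BW06}, there is one Ekedahl--Oort stratum in each dimension, and the supersingular locus $Y$ is the union of those of dimension $\le(m-1)/2$. By \cite{Box15}, \cite{GK19}, the closure of each stratum carries a section of a power of the ample Hodge bundle which vanishes exactly on the boundary. Powers of these sections extend to $X$. So $Y$ is the support of a complete intersection of dimension $\lfloor(m-1)/2\rfloor\ge2$.

By \cite[Thm.~6.30]{RZ96} and \cite{VW11}, $Y$ has a connected \'etale Galois covering whose group is an infinite $p$-arithmetic subgroup of a definite unitary group. Its algebraic representations give local systems with infinite monodromy. Being totally unitary, these are not integral at $p$.
\end{remark}

\section{Proof of Theorem~\ref{thm:deg}}\label{sec:deg}

Spreading out, we again assume $k=\bar\F_p$. We may also assume that the fibers are surfaces. Indeed, if they have dimension $\ge3$, a general hypersurface section satisfies the same hypotheses near $b$. Its dual complex has the same $1$-skeleton and the same triangles, possibly repeated, so $\Gamma$ is unchanged. Shrinking $B$, we assume that $f$ is smooth outside $b$. We fix a relatively ample class $H$.

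Let $\sS$ be the set of isomorphism classes of irreducible complex representations $\rho$ of $\Gamma$ of rank $r$, with determinant of order dividing $d$ and $H^1(\Gamma,{\rm End}^0(\rho))=0$. It is finite and stable under ${\rm Aut}(\C)$.

\begin{lemma}\label{lem:unit}
Every $\rho\in\sS$ is unitary.
\end{lemma}
\begin{proof}
We apply Section~\ref{sec:harm} to $E=Y$, for which all $m_i=1$ and all $E\cdot C=0$. By Lemma~\ref{lem:exist} there is an $H$-harmonic metric. By Proposition~\ref{prop:bochner}, the $v_{i,C}$ form a cocycle. It is a coboundary, so $v_{i,C}=u_j-u_i$ for some $u_i\in{\rm End}^0(V_i)$. Then \eqref{eq:harm} gives
$$\sum_C(H\cdot C)|v_C|^2=-\sum_i{\rm tr}\Big(u_i\sum_{C\subset Y_i}(H\cdot C)v_{i,C}\Big)=0.$$
So the metric is flat.
\end{proof}

Choose $\ell\ne p$ such that all members of $\sS_\ell$ are bounded. Let $R$ be the henselization of $B$ at $b$, and $K$ its field of fractions. Since $\pi_1(\sX_R)=\pi_1(Y)$, each $\rho\in\sS_\ell$ defines a lisse sheaf $\sV_\rho$ on $\sX_R$. As $Y$ is reduced, $\pi_1(\sX_{\bar K})\to\pi_1(Y)$ is surjective (\cite[X, 2.4]{SGA1}). So the $\sV_\rho$ are irreducible and pairwise non-isomorphic on $\sX_{\bar K}$.

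\begin{lemma}\label{lem:h1}
For $\sA=\sE nd^0(\sV_\rho)$ one has $H^1(\sX_{\bar K},\sA)=0$.
\end{lemma}
\begin{proof}
The family is semistable and $\sA$ is lisse on $\sX_R$, so inertia acts unipotently on this group (\cite[I]{SGA7}). It therefore suffices to show that the invariants vanish. Since $H^0(\sX_{\bar K},\sA)=0$, the invariants are $H^1(\sX_K,\sA)$. Purity gives an exact sequence
$$H^1(Y,\sA)\to H^1(\sX_K,\sA)\to\bigoplus_iH^0(Y_i,\sA)(-1)\xrightarrow{\ \gamma\ }H^2(Y,\sA).$$
By hypothesis $H^1(Y_i,\sA)=0$ for all $i$. So (D2) gives $H^1(Y,\sA)=H^1(\Gamma,{\rm End}^0(\rho))=0$.

Let $(u_i)\in\ker\gamma$. Restrict $\gamma(u)$ to $Y_i$ and intersect with $H$. Since $Y_i|_{Y_i}=-\sum_{C\subset Y_i}C$, we get
$$\sum_{C\subset Y_i}(H\cdot C)(u_j-u_i)=0\qquad\text{for all }i.$$
Identify $\bar\Q_\ell$ with $\C$ and use the flat metric of Lemma~\ref{lem:unit}. Pairing with $u_i$ and summing over $i$ gives $\sum_C(H\cdot C)|u_j-u_i|^2=0$. So $(u_i)$ is a global section of $\sA$, and vanishes.
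\end{proof}

Next we extend the $\sV_\rho$ to a variety over a finite field. The method is that of \cite[Thm.~4]{Sim92} and \cite[Prop.~3.1]{EG18}. If $(B',b')\to(B,b)$ is a quasi-finite morphism of pointed smooth curves, with $b'$ the only point above $b$, then $\sX\times_BB'$ has a projective toroidal modification $\sX'$ which is strictly semistable at $b'$ (\cite{KKMS73}, \cite{Har01}). The dual complex of its special fiber $Y'$ is a subdivision of $\Delta(Y)$, so it has the same fundamental group $\Gamma$.

\begin{proposition}\label{prop:ext}
One can choose $B'$ and a model $\sX'_0$ of $\sX'$ over a finite field so that each $\sV_\rho|_{\sX_{\bar K}}$, $\rho\in\sS_\ell$, is the restriction of a lisse sheaf $\sF_\rho$ on $\sX'_0$ with determinant of order dividing $d$.
\end{proposition}
\begin{proof}
As $\sS_\ell$ is finite, it suffices to treat one $\rho$. Take a model of $f$ over $\F_q$. View $\rho$ as a representation $\Pi=\pi_1(\sX_{\bar K})\to GL(r,\sO)$. Let $\Pi_1$ be the kernel of the residual representation. Let $\bar\Pi$ be the quotient of $\Pi$ by the kernel of the map from $\Pi_1$ to its maximal pro-$\ell$ quotient. Then $\rho$ factors through $\bar\Pi$.

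Choose a connected \'etale $(B_0\setminus b)$-scheme $U_0$ such that the cover defined by $\Pi_1$ extends to an \'etale Galois cover of $\sX_{U_0}$ with the same group and with a section over $U_0$. By \cite[XIII, 4.3, 4.4]{SGA1} applied to this cover, $\pi_1(\sX_{U_0})$ has a quotient $\bar\Pi\rtimes\pi_1(U_0)$.

The conjugates $\rho^g$, for $g\in\pi_1(U_0)$, vary continuously. For $g$ close to $1$ they have the same reduction and the same determinant as $\rho$. The group $\bar\Pi$ is topologically finitely generated, so the representations with this reduction and determinant form a rigid analytic space. Its tangent space at $\rho$ is the space of $1$-cocycles with values in ${\rm End}^0(\rho)$. By Lemma~\ref{lem:h1} these are coboundaries, so the conjugacy class of $\rho$ is open. On an open subgroup of $\pi_1(U_0)$ we thus have $\rho^g=T(g)\rho T(g)^{-1}$, for a unique continuous homomorphism $T$ to $PGL(r,\sO[1/\ell])$. On a smaller open subgroup, $T$ lifts to $SL(r,\sO[1/\ell])$. After replacing $U_0$ by a finite \'etale cover, $\rho$ therefore extends to a lisse sheaf $\sF_\rho$ on $\sX_{U_0}$ with determinant of order dividing $d$.

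Form $B'_0$ by adding to $U_0$ a point $b'$ above $b$, enlarging $\F_q$ if necessary. Over the field of fractions of the strict henselization at $b'$, the sheaves $\sF_\rho$ and $\sV_\rho$ extend the same irreducible representation. So they differ by a character of the inertia group at $b'$. Comparing determinants shows that this character has finite order, and we kill it by enlarging the function field of $B'_0$. Then $\sF_\rho$ is unramified along $Y'$, so it extends to $\sX'_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
The members of $\sS$ are totally unitary by Lemma~\ref{lem:unit}. Let $\ell'\ne p$ and $\sigma:\bar\Q_\ell\cong\bar\Q_{\ell'}$. For $\rho\in\sS_\ell$, the sheaf $\sF_\rho$ is constant on the components of $Y'$. By Lemma~\ref{lem:comp}, so is $\sF^\sigma_\rho$. Hence the restrictions of $\sF_\rho^\sigma$ to $Y'$ and to $\sX_{\bar K}$ come from a bounded $\bar\Q_{\ell'}$-representation $\rho'$ of $\Gamma$. Its determinant has order dividing $d$.

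Let $T$ be a smooth closed fiber of $\sX'\to B'$. A lisse sheaf on $\sX'$ has the same monodromy group and the same cohomology on $T$ as on $\sX_{\bar K}$. Being pure, $\sF^\sigma_\rho$ is semisimple on $T$ (\cite[3.4.1]{Del80}). Lemma~\ref{lem:comp} applied to $T$ now shows that the $\rho'$ are irreducible and pairwise non-isomorphic. Together with Lemma~\ref{lem:h1}, it also gives
$$H^1(\Gamma,{\rm End}^0(\rho'))\subset H^1(\sX_{\bar K},\sE nd^0(\sF^\sigma_\rho))=0.$$
So $\rho\mapsto\rho'$ is an injection $\sS_\ell\to\sS_{\ell'}$, hence a bijection. All members of $\sS_{\ell'}$ are bounded, and Lemma~\ref{lem:bdd} applies.
\end{proof}

\begin{remark}\label{rmk:mixed}
If $k$ has characteristic $0$, one can specialize either situation to two different positive characteristics without changing $\Gamma$. The representations are then integral and totally unitary, so they have finite image.

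One expects Theorem~\ref{thm:deg} to hold also for semistable models over a $p$-adic ring. For quotients of Drinfeld's symmetric space of dimension $\ge2$, this follows from Margulis' theorems \cite{Mar91}. Our proof does not apply there, since the total space is no longer a variety over a finite field. One would need to know that, for a rigid local system, constancy on the components of the fiber at a prime of bad reduction is independent of $\ell$.
\end{remark}

\begin{thebibliography}{KKMS73}
\bibitem[Ber99]{Ber99} V. Berkovich, {\it Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. {\bf 137} (1999).
\bibitem[BS15]{BS15} B. Bhatt, P. Scholze, {\it The pro-\'etale topology for schemes}, Ast\'erisque {\bf 369} (2015).
\bibitem[Box15]{Box15} G. Boxer, {\it Torsion in the coherent cohomology of Shimura varieties and Galois representations}, thesis, arXiv:1507.05922.
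\bibitem[BH99]{BH99} M. Bridson, A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[BW06]{BW06} O. B\"ultel, T. Wedhorn, {\it Congruence relations for Shimura varieties associated to some unitary groups}, J. Inst. Math. Jussieu {\bf 5} (2006).
\bibitem[Car15]{Car15} D. Cartwright, {\it Combinatorial tropical surfaces}, preprint, 2015.
\bibitem[dJ96]{dJ96} A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES {\bf 83} (1996).
\bibitem[dJE24]{dJE24} A. J. de Jong, H. Esnault, {\it Integrality of the Betti moduli space}, Trans. Amer. Math. Soc. {\bf 377} (2024).
\bibitem[Del80]{Del80} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES {\bf 52} (1980).
\bibitem[Del12]{Del12} P. Deligne, {\it Finitude de l'extension de $\Q$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie}, Mosc. Math. J. {\bf 12} (2012).
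\bibitem[Dri12]{Dri12} V. Drinfeld, {\it On a conjecture of Deligne}, Mosc. Math. J. {\bf 12} (2012).
\bibitem[EG18]{EG18} H. Esnault, M. Groechenig, {\it Cohomologically rigid local systems and integrality}, Selecta Math. {\bf 24} (2018).
\bibitem[FL81]{FL81} W. Fulton, R. Lazarsfeld, {\it Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. {\bf 862}, 1981.
\bibitem[Gar73]{Gar73} H. Garland, {\it $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. {\bf 97} (1973).
\bibitem[GK19]{GK19} W. Goldring, J.-S. Koskivirta, {\it Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. {\bf 217} (2019).
\bibitem[Har01]{Har01} U. Hartl, {\it Semi-stability and base change}, Arch. Math. {\bf 77} (2001).
\bibitem[Iha75]{Iha75} Y. Ihara, {\it On modular curves over finite fields}, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975.
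\bibitem[IN05]{IN05} H. Izeki, S. Nayatani, {\it Combinatorial harmonic maps and discrete-group actions on Hadamard spaces}, Geom. Dedicata {\bf 114} (2005).
\bibitem[KK14]{KK14} M. Kapovich, J. Koll\'ar, {\it Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. {\bf 27} (2014).
\bibitem[KKMS73]{KKMS73} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, {\it Toroidal embeddings I}, Lecture Notes in Math. {\bf 339}, 1973.
\bibitem[KP22]{KP22} C. Klevdal, S. Patrikis, {\it $G$-cohomologically rigid local systems are integral}, Trans. Amer. Math. Soc. {\bf 375} (2022).
\bibitem[Laf02]{Laf02} L. Lafforgue, {\it Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. {\bf 147} (2002).
\bibitem[LYZ21]{LYZ21} M. Lara, J.-K. Yu, L. Zhang, {\it A theorem on meromorphic descent and the specialization of the pro-\'etale fundamental group}, arXiv:2103.11543.
\bibitem[LR96]{LR96} B. Lasell, M. Ramachandran, {\it Observations on harmonic maps and singular varieties}, Ann. Sci. \'Ec. Norm. Sup. {\bf 29} (1996).
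\bibitem[Mar91]{Mar91} G. Margulis, {\it Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[Nor83]{Nor83} M. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ec. Norm. Sup. {\bf 16} (1983).
\bibitem[RZ96]{RZ96} M. Rapoport, Th. Zink, {\it Period spaces for $p$-divisible groups}, Ann. of Math. Studies {\bf 141}, 1996.
\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, 1971.
\bibitem[SGA2]{SGA2} A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, {\it Sch\'emas en groupes II}, Lecture Notes in Math. {\bf 152}, 1970.
\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas II}, Lecture Notes in Math. {\bf 270}, 1972.
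\bibitem[SGA7]{SGA7} A. Grothendieck, {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. {\bf 288}, 1972.
\bibitem[Sim92]{Sim92} C. Simpson, {\it Higgs bundles and local systems}, Publ. Math. IH\'ES {\bf 75} (1992).
\bibitem[VW11]{VW11} I. Vollaard, T. Wedhorn, {\it The supersingular locus of the Shimura variety of $GU(1,n-1)$ II}, Invent. Math. {\bf 184} (2011).
\bibitem[Wan98]{Wan98} M.-T. Wang, {\it A fixed point theorem of discrete group actions on Riemannian manifolds}, J. Differential Geom. {\bf 50} (1998).
\end{thebibliography}
\end{document}
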